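\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{The Quantum-Classical Transition at Second Order:\\ the Integrability of the Complex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirac's correspondence principle guarantees that the symplectic structure survives the Classical limit, but it is silent about the metric and the complex structure. It is now known that a positivity preserving quantization of a closed symplectic manifold induces, at order $\hbar$, a metric and an almost complex structure $J$. Here we go to order $\hbar^2$ without adding any axiom. We prove that coherent states exceed the Robertson bound for geodesic coordinates by at least $\hbar^2|N_J|^2/48$, to leading order, where $N_J$ is the Nijenhuis tensor. We also prove a second-order lower bound for the mean square error of the associated phase-space measurement. This bound does not depend on $J$: it involves only the dimension of the Hilbert space, the symplectic class and the first Chern class. On a prequantizable manifold both bounds are attained, for every $J$. In particular, minimal indetermination to second order is possible exactly when the phase space is K\"ahler.
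\end{abstract}

\section{Introduction}

Dirac required that Classical Mechanics be a limiting case of Quantum Mechanics, with commutators going over into Poisson brackets \cite{Dirac}. The space of quantum states, however, carries more than a symplectic form. It also has a metric and a complex structure, and Stueckelberg showed that the latter is needed to write an indetermination relation at all \cite{Stu}.

Marmo, Scolarici, Simoni and Ventriglia asked what becomes of these two tensors in the limit \cite{MSSV}. Working on a symplectic vector space, they expanded the product of observables to first order. The Lie product selects a Poisson tensor, whereas the Jordan product tends to the point-wise one and its first correction depends on the ordering. They concluded that neither a metric nor a complex structure need survive.

The strongest general answer known to us is due to Ioos, Kazhdan and Polterovich \cite{IKP}. They consider Berezin-Toeplitz quantizations, defined by axioms which mention no metric but require positive functions to go into positive operators. They prove that the first correction to the Jordan product is then a metric, and that the quantizations of \emph{least unsharpness} are those for which this metric comes from a compatible almost complex structure $J$. On a prequantizable manifold every $J$ occurs. Their principle therefore does not distinguish a complex structure from an almost complex one.

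There are hints that the distinction appears one order later. Isidro related integrability to the existence of global coherent states on qualitative grounds \cite{Isidro}. The tensor $\nabla J$ enters the almost K\"ahler star product \cite{KS}, and also the spectral density and the Bergman kernel of the Bochner Laplacian \cite{BU,MM}. For K\"ahler manifolds the Berezin transform is known to second order and beyond \cite{Englis}. Each of these computations concerns one particular quantization, and gives no bound on the others.

Here we prove sharp bounds at order $\hbar^2$ for \emph{all} the quantizations of \cite{IKP}. Theorem 1 adds a Nijenhuis term to the indetermination relation. Theorem 2 is a second-order principle of least unsharpness, whose bound is a symplectic invariant. Theorem 3 shows that the constants cannot be improved. To our knowledge these bounds are new, and Theorem 2 is new even for K\"ahler manifolds.

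The axioms describe products only up to unknown operators of size $\hbar^2$, which is exactly the size we wish to compute. Two devices overcome this. Locally, we project on two-particle states and need only their leading behaviour. Globally, the only trace of the unknown operators that we need is fixed by the integrality of an index.

\section{The Berezin-Toeplitz picture}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $d\mu=\omega^n/n!$. Our signs are such that $\{q,p\}=1$ when $\omega=dq\wedge dp$.

A Berezin-Toeplitz quantization is given, for $\hbar$ in a set accumulating at $0$, by a finite dimensional Hilbert space $\HH$, density matrices $F_x$ (the coherent states, possibly mixed) and a measure $\nu$ on $M$ with $\int F_x\,d\nu(x)=1$. We put
\[
T(f)=\int f(x)F_x\,d\nu(x),\qquad \ev{A}_x=\Tr F_xA,\qquad
\tau=(2\pi\hbar)^n\Tr,\qquad \hat\nu=(2\pi\hbar)^n\nu .
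\]
We adopt the definition of \cite[Sec.~2]{IKP}, and use only the following properties:
\begin{gather}
T(f)T(h)=T(fh)+\hbar\,T(C(f,h))+O(\hbar^2),\qquad
C(f,h)=-\tfrac12G(df,dh)+\tfrac i2\{f,h\},\label{A1}\\
d\hat\nu=(1+O(\hbar))\,d\mu,\label{A2}\\
\ev{T(f)}_x=f(x)+O(\hbar).\label{A3}
\end{gather}
The remainders are in the operator norm or the uniform norm, and are controlled by a fixed $C^N$ norm of $f$ and $h$. In the axioms, $C$ is just a bidifferential operator with Dirac's antisymmetric part. Its form in Eq.(\ref{A1}) is a theorem \cite[Secs.~3 and 4]{IKP}: $G$ is a real symmetric tensor, and $G\geq g'^{-1}$ for some metric $g'=\omega(\cdot,J'\cdot)$ with $J'$ a compatible almost complex structure.

A smooth function on $M\times\dots\times M$ is a series of products of functions of one variable, absolutely convergent in every $C^N$ norm. Multilinear estimates with remainders of the above kind therefore extend to such functions.

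By Naimark's theorem, $\HH$ is the range of a projector $\Pi$ in a larger Hilbert space on which functions act, and $T(f)=\Pi f\Pi$. With $\Pi^\perp=1-\Pi$ we have, on $\HH$,
\begin{equation}
(\Pi^\perp h)^\dagger(\Pi^\perp h)=T(|h|^2)-T(\bar h)T(h)=-\hbar\,T(C(\bar h,h))+O(\hbar^2).\label{noise}
\end{equation}
We treat $\psi=F_x^{1/2}$ as a unit vector for the Hilbert-Schmidt product, with operators acting on the left. Then $\ev{A}_x=\ev{\psi,A\psi}$.

Now fix any compatible almost complex structure $J$. Let $g=\omega(\cdot,J\cdot)$, with distance $d$, Levi-Civita connection $\nabla$, scalar curvature $s$ and Laplacian $\Delta=\operatorname{div}\operatorname{grad}$. Tensor norms are sums over all orthonormal components. We recall the following facts of almost K\"ahler geometry \cite{AD}. The tensor $\nabla\omega$ has type $(3,0)+(0,3)$ and vanishing cyclic sum. The tensor $N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$ satisfies $|N_J|^2=4|\nabla J|^2$. The Hermitian scalar curvature $s^H=s+\frac14|\nabla J|^2$ satisfies Blair's identity
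\begin{equation}
\int s^H d\mu=\frac{4\pi}{(n-1)!}\,c_1(M)\cdot[\omega]^{n-1}.\label{Blair}
\end{equation}

At $x\in M$ take geodesic normal coordinates $y=(q_1,p_1,\dots,q_n,p_n)$, with $J\partial_{q_j}=\partial_{p_j}$ at $x$, and put $z_j=(q_j+ip_j)/\sqrt2$. We extend them to $M$ by a fixed radial cut-off with values in $[0,1]$. Thus $2\sum|z_j|^2\leq d(x,\cdot)^2$, with equality near $x$. Writing $\partial_j=\partial/\partial z_j$, we set at $x$
\[
t_{jkl}=(\nabla_{\bar\partial_j}\omega)(\bar\partial_k,\bar\partial_l),\qquad
\sigma_{jkl}=\tfrac13(t_{jkl}+t_{kjl}).
\]
The tensor $t$ is antisymmetric in $k,l$, has zero cyclic sum, and $|t|^2=\frac12|\nabla J|^2$. It follows that
\begin{equation}
\sigma_{jkl}=\sigma_{kjl},\qquad \sigma_{jkl}-\sigma_{jlk}=t_{jkl},\qquad
\sigma_{jkl}+\sigma_{klj}+\sigma_{ljk}=0.\label{sigma}
\end{equation}
In particular $\sigma$ is orthogonal to all totally symmetric tensors, and
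\begin{equation}
|\sigma|^2=\tfrac23\sum\bar\sigma_{jkl}t_{jkl}=\tfrac13|t|^2=\tfrac16|\nabla J|^2.\label{sigmanorm}
\end{equation}
Since $\{f,h\}=\omega(\operatorname{grad}f,\operatorname{grad}h)$, we also have
\begin{equation}
i\{z_j,f\}(x)=\bar\partial_jf(x),\qquad
\{z_k,z_l\}=\sum_jt_{jkl}\bar z_j+O(|y|^2),\qquad g^{-1}(dz_j,dz_k)=O(|y|^2).\label{brackets}
\end{equation}

\section{Indetermination relations: the need of integrability}

Let $\hat q_j=T(q_j)$, $\hat p_j=T(p_j)$, $a_j=T(z_j)$ and $\alpha_j=\ev{a_j}_x$. The amount by which the state $F_x$ exceeds Robertson's bound \cite{Rob} is
\[
U(x)=\frac12\sum_j\Big(\operatorname{Var}\hat q_j+\operatorname{Var}\hat p_j-\ev{-i[\hat q_j,\hat p_j]}_x\Big)
=\sum_j\|(a_j-\alpha_j)\psi\|^2 .
\]
The noise with which the functions $\bar z_j$ are measured is
\[
V(x)=\sum_j\ev{T(|z_j|^2)-a_ja_j^\dagger}_x=\sum_j\|\Pi^\perp\bar z_j\psi\|^2 .
\]
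Neither depends on the unitary frame at $x$. Both vanish for the usual coherent states of a vector space. On a manifold the following holds.

\medskip\noindent\textbf{Theorem 1.} \emph{For every Berezin-Toeplitz quantization and every compatible $J$, uniformly in $x$,}
\begin{equation}
U(x)\geq\frac{\hbar^2}{12}|\nabla J|^2(x)-o(\hbar^2)=\frac{\hbar^2}{48}|N_J|^2(x)-o(\hbar^2).\label{T1a}
\end{equation}
\emph{If moreover $G=g^{-1}$, then}
\begin{equation}
U(x)+V(x)\geq\frac{5\hbar^2}{48}|\nabla J|^2(x)-o(\hbar^2).\label{T1b}
\end{equation}

The proof has five steps. Projecting on vectors of second order is an idea familiar from Bhattacharyya's bounds; see \cite{BH} for its use in Quantum Mechanics. Here the size of the projection is forced by $\nabla J$.

We need only consider the pairs $(x,\hbar)$ at which the left side of the inequality to be proved is at most $\hbar^2(1+\max|\nabla J|^2)$. By Eq.(\ref{A3}) $\alpha_j=O(\hbar)$, so we may assume
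\begin{equation}
a_j\psi=O(\hbar),\label{vac}
\end{equation}
and, when proving Eq.(\ref{T1b}), also $\Pi^\perp\bar z_j\psi=O(\hbar)$. All auxiliary functions below are bounded in each $C^N$ uniformly in $x$, so the estimates are uniform. We drop the subscript $x$.

\medskip\noindent\emph{Step 1: the state is almost a vacuum.} If $f(x)=0$ and $C(\bar h,h)(x)=0$, then
\begin{align}
T(f)\psi&=O(\hbar^{1/2}),\label{e1}\\
T(f)a_j^\dagger\psi&=O(\hbar),\label{e2}\\
\ev{a_jT(f)}&=\hbar\,\bar\partial_jf(x)+O(\hbar^{3/2}),\label{e3}\\
\Pi^\perp h\,a_j^\dagger\psi&=o(\hbar).\label{e4}
\end{align}
Indeed $\|T(f)\psi\|^2\leq\ev{T(|f|^2)}=O(\hbar)$, which is Eq.(\ref{e1}). Commutators are $O(\hbar)$, so the vector $v=T(f)\psi$ satisfies $a_jv=O(\hbar)$ by Eq.(\ref{vac}). Hence
\[
\|a_j^\dagger v\|^2=\|a_jv\|^2+\ev{v,[a_j,a_j^\dagger]v}=O(\hbar^2),
\]
and one more commutation gives Eq.(\ref{e2}). Next, $a_jT(f)=T(f)a_j+i\hbar T(\{z_j,f\})+O(\hbar^2)$ and $\ev{T(f)a_j}=O(\hbar^{3/2})$, which gives Eq.(\ref{e3}). Finally, by Eqs.(\ref{noise}), (\ref{e1}) and (\ref{e2}), the squared norm in Eq.(\ref{e4}) is $O(\hbar^{5/2})$.

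\medskip\noindent\emph{Step 2: localization.} Fix a small $\varepsilon>0$ and a radial cut-off $0\leq\chi\leq1$, equal to $1$ near $x$ and supported in the ball of radius $\varepsilon$. Put $\zeta_j=\chi z_j$ and $c_j=T(\zeta_j)$, so that $|\zeta_j|\leq\varepsilon$ and $\|c_j\|\leq\varepsilon$. The functions $C(\chi,z_j)$, $C(\chi,\chi)$ and $1-\chi$ vanish at $x$. Therefore Eqs.(\ref{A1}), (\ref{e1}) and (\ref{e4}) give
\begin{align*}
(c_j-\alpha_j)\psi&=T(\chi)(a_j-\alpha_j)\psi+O(\hbar^{3/2}),\\
\Pi^\perp\bar\zeta_j\psi&=\Pi^\perp\chi\,\Pi^\perp\bar z_j\psi+\Pi^\perp\chi\,a_j^\dagger\psi
=\Pi^\perp\chi\,\Pi^\perp\bar z_j\psi+o(\hbar).
\end{align*}
Consequently
\begin{equation}
U\geq\sum_j\|(c_j-\alpha_j)\psi\|^2-o(\hbar^2),\qquad
V\geq\sum_j\|\Pi^\perp\bar\zeta_j\psi\|^2-o(\hbar^2),\label{local}
\end{equation}
the second inequality being used only for Eq.(\ref{T1b}). Moreover $\limsup\|c_j\psi\|/\hbar$ is bounded independently of $\varepsilon$, and so is $\limsup\|\Pi^\perp\bar\zeta_j\psi\|/\hbar$ in the case of Eq.(\ref{T1b}). In particular Step 1 applies to the $c_j$.

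From now on $\eta$ denotes any number or vector whose norm has upper limit, as $\hbar\to0$, at most $\varepsilon$ times a constant independent of $\varepsilon$.

\medskip\noindent\emph{Step 3: two-particle states.} Let $e_{jk}=c_k^\dagger c_j^\dagger\psi$. We have
\[
[c_k,c_m^\dagger]=\hbar\delta_{km}+\hbar T(f_{km})+O(\hbar^2),\qquad f_{km}(x)=0.
\]
Since $c_m^\dagger c_k\psi=\hbar\eta$, this gives $c_kc_m^\dagger\psi=\hbar(\delta_{km}\psi+\eta)$. Together with Eqs.(\ref{e2}) and (\ref{e3}) it gives
\begin{equation}
\ev{e_{jk},e_{lm}}=\ev{c_j^\dagger\psi,[c_k,c_m^\dagger]c_l^\dagger\psi}+\ev{c_mc_j^\dagger\psi,c_kc_l^\dagger\psi}
=\hbar^2(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl}+\eta).\label{gram}
\end{equation}

Consider now the three-point function $\ev{c_jc_kc_l}$. By Eqs.(\ref{brackets}), (\ref{e1}) and (\ref{e3}),
\begin{align*}
\ev{[c_j,c_k]c_l}&=\ev{[c_j,c_k]^\dagger\psi,c_l\psi}=O(\hbar^{5/2}),\\
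\ev{c_j[c_k,c_l]}&=i\hbar\ev{c_jT(\{\zeta_k,\zeta_l\})}+O(\hbar^{5/2})=i\hbar^2t_{jkl}+O(\hbar^{5/2}).
\end{align*}
Comparison with Eq.(\ref{sigma}) shows that
\begin{equation}
\ev{c_jc_kc_l}=i\hbar^2\sigma_{jkl}+(\text{a totally symmetric tensor})+o(\hbar^2).\label{three}
\end{equation}
The symmetric tensor depends on the quantization, but it drops out on contraction with $\bar\sigma$.

\medskip\noindent\emph{Step 4: the bound on $U$.} Put $\xi_l=\sum_{jk}\sigma_{jkl}e_{jk}$. We have $\ev{e_{jk},\psi}=\ev{c_jc_k}=O(\hbar^{3/2})$, so Eqs.(\ref{gram}) and (\ref{three}) give
\[
\sum_l\|\xi_l\|^2=\hbar^2(2|\sigma|^2+\eta),\qquad
\sum_l\ev{\xi_l,(c_l-\alpha_l)\psi}=i\hbar^2|\sigma|^2+o(\hbar^2).
\]
For any vectors $v,\xi$ and any $\lambda>0$,
\begin{equation}
\|v\|^2\geq2\lambda|\ev{\xi,v}|-\lambda^2\|\xi\|^2.\label{CS}
\end{equation}
With $\lambda=\frac12$ and Eq.(\ref{local}) we find $U\geq\hbar^2(\frac12|\sigma|^2+\eta)$. As $\varepsilon$ is arbitrary, Eq.(\ref{sigmanorm}) yields Eq.(\ref{T1a}).

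\medskip\noindent\emph{Step 5: the bound on $V$.} Assume $G=g^{-1}$. Then $C(\zeta_k,\bar\zeta_k)(x)=0$, and Eq.(\ref{e4}) gives
\[
\bar\zeta_k\bar\zeta_j\psi=e_{jk}+\Pi^\perp\bar\zeta_kc_j^\dagger\psi+\bar\zeta_k\Pi^\perp\bar\zeta_j\psi=e_{jk}+\hbar\eta .
\]
Put $\xi'_l=\sum_{jk}\bar\sigma_{jkl}\zeta_j\zeta_k\psi$. Since $\|f\psi\|=\|\bar f\psi\|$ for every function $f$, we get $\sum_l\|\xi_l'\|^2=\hbar^2(2|\sigma|^2+\eta)$. Furthermore
\[
\sum_l\ev{\Pi^\perp\bar\zeta_l\psi,\xi_l'}
=\sum_{jkl}\bar\sigma_{jkl}\big(\ev{T(\zeta_j\zeta_k\zeta_l)}-\ev{c_lT(\zeta_j\zeta_k)}\big).
\]
The first term is totally symmetric and does not contribute. In the second we insert
\[
T(\zeta_j\zeta_k)=\tfrac12(c_jc_k+c_kc_j)+\tfrac\hbar2T\big(g^{-1}(d\zeta_j,d\zeta_k)\big)+O(\hbar^2).
\]
The last two summands contribute $O(\hbar^{5/2})$, by Eqs.(\ref{brackets}), (\ref{e1}) and (\ref{e3}). From Eq.(\ref{sigma}) we have $\sum\bar\sigma_{jkl}\sigma_{ljk}=-\frac12|\sigma|^2$. So Eq.(\ref{three}) gives
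\[
\sum_l\ev{\Pi^\perp\bar\zeta_l\psi,\xi_l'}=\tfrac i2\hbar^2|\sigma|^2+o(\hbar^2).
\]
Now Eq.(\ref{CS}) with $\lambda=\frac14$ yields $V\geq\hbar^2(\frac18|\sigma|^2+\eta)$, and $\frac18|\sigma|^2=\frac1{48}|\nabla J|^2$. Adding Eq.(\ref{T1a}) we obtain Eq.(\ref{T1b}). \hfill$\square$

\section{The correction to the commutator and the number of states}

In this section $G=g^{-1}$. The map $W(f)=T(f-\frac\hbar4\Delta f)$ removes the symmetric term from Eq.(\ref{A1}), as the Weyl ordering does on a vector space:
\begin{equation}
W(f)W(h)=W\big(fh+\tfrac{i\hbar}2\{f,h\}\big)+O(\hbar^2),\qquad
\tau(W(f))=\int f\,d\hat\nu+O(\hbar^2).\label{weyl}
\end{equation}
Define $Z(f,h)$ by
\[
[W(f),W(h)]=i\hbar W(\{f,h\})+i\hbar^2Z(f,h).
\]
The axioms say only that $Z(f,h)$ is bounded. We show that its trace against $\omega$ is determined by the density of states. In this section functions are real, so that $W(f)$ and $Z(f,h)$ are Hermitian. Note that $|\tau(A)|\leq\mathrm{const}\,\|A\|$ by Eq.(\ref{A2}).

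\medskip\noindent\textbf{Lemma 1.} \emph{Every sequence $\hbar\to0$ has a subsequence along which
\[
\tau\big(W(u)Z(f,h)\big)\longrightarrow\beta(u\,df\wedge dh)
\]
for all $u,f,h$, where $\beta$ is a continuous linear functional on two-forms.}

\medskip
These trilinear forms are equicontinuous, so a subsequence converges to a continuous form $\theta(u,f,h)$, antisymmetric in $f,h$. Write $A\circ B=\frac12(AB+BA)$. By Eq.(\ref{weyl}), $W(h)\circ W(h')=W(hh')+\hbar^2X$ with $X$ bounded. The commutator with $W(f)$ is a derivation of $\circ$, whence
\[
Z(f,hh')=Z(f,h)\circ W(h')+W(h)\circ Z(f,h')+i[W(f),X]+O(\hbar).
\]
Since $\tau(W(u)[W(f),X])=\tau([W(u),W(f)]X)=O(\hbar)$, we get
\[
\theta(u,f,hh')=\theta(uh',f,h)+\theta(uh,f,h').
\]
Embed $M$ in a Euclidean space with coordinates $w_a$. The last identity gives $\theta(u,f,h)=\sum\theta(u\,\partial_af\,\partial_bh,w_a,w_b)$ for polynomials $f,h$ in $w$, and by continuity for all smooth functions of $w$. Extend functions on $M$ so that they are constant along the normal fibres. Then $\partial_af=df(Y_a)$, where $Y_a$ is the tangential part of $\partial_a$. So $\beta(\varphi)=\frac12\sum\theta(\varphi(Y_a,Y_b),w_a,w_b)$ has the required property. \hfill$\square$

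\medskip\noindent\textbf{Lemma 2.} \emph{Along such a subsequence, for every smooth $u$,}
\begin{equation}
\hbar\,\beta(u\,\omega)=\int u\,(d\mu-d\hat\nu)+o(\hbar).\label{index}
\end{equation}

We use the Bott index of almost commuting matrices \cite{EL}, which was applied to the quantization of the sphere by Hawkins \cite{Hawkins}. For the sphere and the two-torus, and under second-order axioms, a formula of this kind was proved in \cite{IKP2}.

Let $v=(v_0,\dots,v_{2n})$ be a smooth map from $M$ to the unit sphere $S^{2n}$. Let $\gamma_0,\dots,\gamma_{2n}$ be Hermitian Clifford generators of size $2^n$, with $\gamma_0\cdots\gamma_{2n}=i^n$. A product of an odd number of these generators has trace in $i^n\mathbb R$, and the trace vanishes unless all of them occur. Put $D=\sum_a\gamma_a\otimes W(v_a)$. Then $D^2=1+S+R$, where
\[
S=\sum_aW(v_a)^2-1=O(\hbar^2),\qquad
R=\tfrac12\sum_{ab}\gamma_a\gamma_b\otimes[W(v_a),W(v_b)]=O(\hbar).
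\]
For small $\hbar$ the signature $I=\Tr D(1+S+R)^{-1/2}$ of $D$ is defined, and it is an integer.

Expand by the binomial series. Terms with fewer than $n$ factors $R$ have zero trace. The remaining terms, apart from $DR^n$ and $DR^{n+1}$, have total norm $O(\hbar^{n+2})$, hence trace $O(\hbar^2)$. The trace of $DR^{n+1}$ is $i^n(i\hbar)^{n+1}(2\pi\hbar)^{-n}$ times a number which is bounded and real up to $O(\hbar)$. Its real part is therefore $O(\hbar^2)$ as well. We are left with
\[
I=\kappa\,\operatorname{Re}\sum\epsilon^{a_0\dots a_{2n}}\,\tau\big(W(v_{a_0})B_{a_1a_2}\cdots B_{a_{2n-1}a_{2n}}\big)+O(\hbar^2),
\]
where $\kappa=\binom{-1/2}{n}(-2\pi)^{-n}\neq0$ and $B_{ab}=W(\{v_a,v_b\})+\hbar Z(v_a,v_b)$.

Define
\[
\rho=\sum\epsilon^{a_0\dots a_{2n}}v_{a_0}\{v_{a_1},v_{a_2}\}\cdots\{v_{a_{2n-1}},v_{a_{2n}}\}.
\]
Up to a nonzero constant, $\rho\,d\mu$ is the pull-back by $v$ of the volume form of the sphere. As a function of the Poisson tensor, $\rho$ is proportional to its Pfaffian. Differentiating the Pfaffian gives
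\[
n\sum\epsilon^{a_0\dots a_{2n}}v_{a_0}\{v_{a_3},v_{a_4}\}\cdots\{v_{a_{2n-1}},v_{a_{2n}}\}\,dv_{a_1}\wedge dv_{a_2}=\rho\,\omega .
\]
By Eq.(\ref{weyl}), the first correction to a product of operators $W$ has an imaginary symbol. So the terms without $Z$ contribute $\int\rho\,d\hat\nu+O(\hbar^2)$ to the real part. The terms containing $Z$ contribute $\hbar\beta(\rho\,\omega)+o(\hbar)$, by cyclicity of the trace and Lemma 1. Thus
\[
I=\kappa\Big(\int\rho\,d\hat\nu+\hbar\,\beta(\rho\,\omega)\Big)+o(\hbar).
\]
The integer $I$ converges to $\kappa\int\rho\,d\mu$, so it is eventually equal to this number. This proves Eq.(\ref{index}) for $u=\rho$.

It remains to see that the functions $\rho$ span $C^\infty(M)$. Every exact $2n$-form is a finite sum of forms $df_1\wedge\dots\wedge df_{2n}$. Each of these is a constant multiple of some $\rho\,d\mu$: rescale the $f_j$ so that they take values in a volume preserving chart of the sphere. One map of degree one then accounts for $H^{2n}(M,\mathbb R)$. \hfill$\square$

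\medskip
We can now compute, on average, the commutator term $K(x)=\sum_j\ev{[a_j,a_j^\dagger]}_x$.

\medskip\noindent\textbf{Lemma 3.} \emph{For every smooth $u$,}
\begin{equation}
\int uK\,d\hat\nu=\hbar\int u\,\big((n-1)\,d\hat\nu+d\mu\big)-\hbar^2\int u\Big(\frac s{12}+\frac{|\nabla J|^2}{8}\Big)d\mu+o(\hbar^2).\label{K}
\end{equation}

It is enough to prove this along the subsequences of Lemma 1. For any quantization, Eqs.(\ref{A1}) and (\ref{A2}) and an integration by parts give
\begin{equation}
\int u(x)\ev{T(f)}_x\,d\hat\nu=\tau(T(u)T(f))=\int uf\,d\hat\nu+\frac\hbar2\int u\operatorname{div}(G\,df)\,d\mu+O(\hbar^2).\label{ber}
\end{equation}
In our case $\operatorname{div}(G\,df)=\Delta f$ and $T(f)=W(f)+\frac\hbar4T(\Delta f)$. Hence
\begin{multline*}
\frac1{i\hbar}\int u(x)\ev{[T(f),T(h)]}_x\,d\hat\nu=\int u\{f,h\}\,d\hat\nu+\hbar\,\beta(u\,df\wedge dh)\\
+\frac\hbar4\int u\big(\Delta\{f,h\}+\{\Delta f,h\}+\{f,\Delta h\}\big)d\mu+o(\hbar).
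\end{multline*}
We apply this trilinear formula to the smooth function on $M^3$
\[
(x,x',x'')\longmapsto\tfrac12u(x)\sum_j\big(q_j(x')p_j(x'')-p_j(x')q_j(x'')\big),
\]
where the coordinates are centred at $x$. This function does not depend on the frame. The left side becomes $\hbar^{-1}\int uK\,d\hat\nu$. The first two terms on the right become $n\int u\,d\hat\nu+\hbar\beta(u\omega)$, and Lemma 2 applies to them.

For the last term, let $\mathcal R_{ab}=g(R(\partial_a,y)y,\partial_b)$, where $R$ now denotes the curvature tensor at $x$. The trace of $\mathcal R$ is $\Ric(y,y)$. The radially parallel orthonormal frame is $e_a=\partial_a+\frac16\sum_b\mathcal R_{ab}\partial_b+O(|y|^3)$. With $\omega_{ab}(y)=\omega(e_a,e_b)$ we find
\begin{align*}
\sum_j\{q_j,p_j\}&=\tfrac12\sum_{ab}\omega_{ab}(0)\omega_{ab}(y)+\tfrac16\Ric(y,y)+O(|y|^3)\\
&=n-\tfrac14|\nabla_yJ|^2+\tfrac16\Ric(y,y)+O(|y|^3).
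\end{align*}
The second equality holds because $\sum\omega_{ab}(y)^2=2n$ for every $y$. The Laplacian of this function at $x$ is $\frac13s-\frac12|\nabla J|^2$. Also $\Delta y^a=-\frac23\sum_b\Ric_{ab}y^b+O(|y|^2)$, so at $x$
\[
\sum_j\big(\{\Delta q_j,p_j\}+\{q_j,\Delta p_j\}\big)=\sum_a\partial_a\Delta y^a=-\tfrac23s .
\]
One quarter of the sum of these two contributions is $-\frac1{12}s-\frac18|\nabla J|^2$, as claimed. \hfill$\square$

\section{The Classical limit at second order}

Prepare the state $F_x$ and perform the phase-space measurement defined by the quantization. The mean square distance of the outcome from $x$, and its average over $x$, are
\[
m(x)=\int d(x,x')^2\,\Tr(F_xF_{x'})\,d\nu(x'),\qquad
\mathcal E=\frac1{\dim\HH}\int m\,d\nu .
\]
The parameter $\hbar$ may be changed by $O(\hbar^2)$ without affecting the axioms. We therefore use the Planck constant $\hbar_*$ defined by the number of states:
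\[
(2\pi\hbar_*)^n\dim\HH=\Vol(M,\omega).
\]

\noindent\textbf{Theorem 2.} \emph{For every Berezin-Toeplitz quantization and every compatible metric $g$,}
\begin{equation}
\mathcal E\;\geq\;2n\,\hbar_*-\frac{2\pi n}{3}\,\frac{c_1(M)\cdot[\omega]^{n-1}}{[\omega]^n}\;\hbar_*^2-o(\hbar^2).\label{T2a}
\end{equation}
\emph{If $G=g^{-1}$, the bound localizes: for every smooth $u\geq0$,}
\begin{equation}
\int u\,m\,d\hat\nu\geq2\hbar\int u\,\big((n-1)\,d\hat\nu+d\mu\big)-\frac{\hbar^2}6\int u\,s^Hd\mu-o(\hbar^2).\label{T2b}
\end{equation}

Suppose first that $G\neq g^{-1}$. We have $G\geq g'^{-1}$, and the compatible metrics $g$ and $g'$ have the same volume form. By the inequality of arithmetic and geometric means, $\operatorname{tr}_gG\geq2n$, with equality only where $G=g^{-1}$. Apply Eq.(\ref{ber}) to the function $2\sum|z_j|^2$ of two points. This gives $\int m\,d\hat\nu\geq\hbar\int\operatorname{tr}_gG\,d\mu+O(\hbar^2)$. So $\mathcal E$ exceeds the bound already at order $\hbar$.

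Suppose now that $G=g^{-1}$. From the definitions,
\begin{equation}
\tfrac12m(x)\geq\sum_j\ev{T(|z_j|^2)}_x=K(x)+U(x)+V(x)+\sum_j|\alpha_j|^2.\label{split}
\end{equation}
Multiply by $u$, integrate, and use Eqs.(\ref{T1b}) and (\ref{K}). The curvature terms combine into
\[
-\frac s{12}-\frac{|\nabla J|^2}8+\frac{5|\nabla J|^2}{48}=-\frac1{12}\Big(s+\frac{|\nabla J|^2}4\Big)=-\frac{s^H}{12},
\]
which proves Eq.(\ref{T2b}).

Finally take $u=1$ and divide by $\hat\nu(M)=(2\pi\hbar)^n\dim\HH$. The number $\lambda=\mu(M)/\hat\nu(M)$ is $1+O(\hbar)$, so
\[
2\hbar(n-1+\lambda)=2n\hbar\lambda^{1/n}+O(\hbar^3)=2n\hbar_*+O(\hbar^3).
\]
Blair's identity (\ref{Blair}) now gives Eq.(\ref{T2a}). \hfill$\square$

\medskip\noindent\textbf{Remark.} The constants can be checked on $\mathbb{CP}^n$, with lines of area $2\pi$, $\hbar=1/k$ and $\dim\HH=\binom{k+n}{n}$. For the usual coherent states, $b=\sin^2(d/\sqrt2)$ has the Beta distribution with parameters $n$ and $k+1$. Since $d^2=2b+\frac23b^2+O(b^3)$,
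\[
\mathcal E=\frac{2n}k-\frac{4n(n+1)}{3k^2}+O(k^{-3}).
\]
Here $\hbar_*=k^{-1}-\frac12(n+1)k^{-2}+O(k^{-3})$ and $c_1\cdot[\omega]^{n-1}/[\omega]^n=(n+1)/2\pi$. The right side of Eq.(\ref{T2a}) therefore has the same first two terms.

\section{The Bochner quantization: the bounds are attained}

Assume that $[\omega]/2\pi$ is integral, and let $L$ be a Hermitian line bundle with a connection of curvature $i\omega$. For $1/\hbar\in\mathbb N$ consider, on sections of $L^{1/\hbar}$, the operator
\[
\DD=\hbar\nabla^*\nabla-n .
\]
We use three known results, stated in our normalization.

\smallskip
i) For some constant $c$, the spectrum of $\DD$ lies in $[-c\hbar,c\hbar]\cup[2-c\hbar,\infty)$ \cite{GU,MM}. Let $\Pi$ be the spectral projector of the first interval.

ii) The map $T(f)=\Pi f\Pi$ is a Berezin-Toeplitz quantization with $G=g^{-1}$ \cite{ILMM,IKP}. Its coherent states are pure: $\psi$ is the normalized kernel $\Pi(\cdot,x)$.

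iii) Trivialize $L$ by radial parallel transport from $x$. Let $\Omega=(2\pi\hbar)^{-n/2}e^{-|y|^2/4\hbar}$, cut off away from $x$. There is an odd polynomial $P_x$, smooth in $x$, such that
\begin{equation}
(2\pi\hbar)^{n/2}\,\Pi(\cdot,x)=\big(1+\hbar^{1/2}P_x(y/\sqrt\hbar)\big)\Omega+\text{remainder}.\label{kernel}
\end{equation}
Uniformly in $x$, the remainder is $O(\hbar)\Omega$ for bounded $y/\sqrt\hbar$, and it is $O(\hbar)$ in $L^2$ with any power of $1+d(x,\cdot)/\sqrt\hbar$ as weight. This is the near-diagonal expansion, taken to high enough order, combined with the off-diagonal decay \cite[Theorem 2.1 and the decay estimate preceding it]{LMM}. Since $P_x(0)=0$, the same expansion holds for $\psi$.

\medskip\noindent\textbf{Theorem 3.} \emph{For this quantization, uniformly in $x$,
\[
U=\frac{\hbar^2}{12}|\nabla J|^2+o(\hbar^2),\qquad V=\frac{\hbar^2}{48}|\nabla J|^2+o(\hbar^2),
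\]
and equality holds in Eqs.(\ref{T2a}) and (\ref{T2b}) up to $o(\hbar^2)$.}

\medskip
In the radial gauge the connection is $d+iA/\hbar$, with
\[
A=\tfrac12\omega_x(y,\cdot)+\tfrac13(\nabla_y\omega)(y,\cdot)+O(|y|^3).
\]
Because of the type of $\nabla\omega$, we have $(\nabla_y\omega)(y,Jy)=0$ and $\operatorname{div}\omega=0$. Hence $|A|^2=\frac14|y|^2+O(|y|^4)$ and $\operatorname{div}A=O(|y|^2)$. Also $g^{-1}(A,d\Omega)=0$ near $x$, by Gauss' lemma. Up to exponentially small terms from the cut-off we obtain
\begin{equation}
\DD\Omega=O\big(|y|^2+|y|^4/\hbar\big)\Omega,\qquad
\DD(f\Omega)=f\DD\Omega+\big(-\hbar\Delta f+y\cdot\partial f-2i\,g^{-1}(A,df)\big)\Omega.\label{D}
\end{equation}
Moreover
\begin{equation}
g^{-1}(A,dz_l)=\tfrac i2z_l+Q_l+O(|y|^3),\qquad Q_l=\tfrac12\sum_{jk}\sigma_{jkl}\bar z_j\bar z_k .\label{Q}
\end{equation}

We first check that $P=P_x$ vanishes (compare \cite{MM}). In the rescaled variable, Eqs.(\ref{D}) and (\ref{Q}) give
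\[
\DD(P\Omega)=(\DD_0P)\Omega+O(\hbar^{1/2}),\qquad \DD_0=2\sum_j(z_j-\bar\partial_j)\partial_j=2\sum_j\partial_j^*\partial_j,
\]
where the adjoint refers to the Gaussian weight. Both $\DD\psi$ and $\DD\Omega$ are $O(\hbar)$ in $L^2$. Therefore
\[
\hbar^{1/2}\ev{(\DD_0P)\Omega,P\Omega}=\ev{\DD(P\Omega),\psi-\Omega}+O(\hbar)=O(\hbar).
\]
So $\partial_jP=0$, and $P$ is a polynomial in $\bar z$. Next use $|\Pi(x',x)|=|\Pi(x,x')|$ at $x'=\exp_x(\sqrt\hbar\,w)$, expanding one side around $x$ and the other around $x'$. At order $\hbar^{1/2}$ this gives $\operatorname{Re}P(w)=\operatorname{Re}P(-w)$. Since $P$ is odd, its real part vanishes, and hence $P=0$. By Eq.(\ref{kernel}), $z_l(\psi-\Omega)$ and $\bar z_l(\psi-\Omega)$ are then $O(\hbar^{3/2})$ in $L^2$.

Now take $f=z_l$, $\bar z_l$ and $\bar Q_l$ in Eq.(\ref{D}). Up to $O(\hbar^{3/2})$ in $L^2$,
\[
\DD(z_l\Omega)=2(z_l-iQ_l)\Omega,\qquad \DD(\bar z_l\Omega)=-2i\bar Q_l\Omega,\qquad \DD(\bar Q_l\Omega)=4\bar Q_l\Omega .
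\]
By i), $\Pi\DD=O(\hbar)$, and $\DD$ has a uniformly bounded inverse on the range of $\Pi^\perp$. It follows that
\begin{equation}
\Pi(z_l-iQ_l)\Omega=O(\hbar^{3/2}),\qquad
\Pi^\perp\big(\bar z_l+\tfrac i2\bar Q_l\big)\Omega=O(\hbar^{3/2}).\label{quasi}
\end{equation}
A Gaussian integration gives $\sum_l\|Q_l\Omega\|^2=\frac12\hbar^2|\sigma|^2+o(\hbar^2)$. Therefore
\[
U+\sum_l|\alpha_l|^2=\sum_l\|a_l\psi\|^2\leq\frac{\hbar^2}{12}|\nabla J|^2+o(\hbar^2),\qquad
V\leq\frac{\hbar^2}{48}|\nabla J|^2+o(\hbar^2).
\]
By Theorem 1 these are equalities, and $\sum|\alpha_l|^2=o(\hbar^2)$. By iii), the inequality in Eq.(\ref{split}) is an equality up to $o(\hbar^2)$. Nothing else was lost in the proof of Theorem 2. \hfill$\square$

\medskip
Theorems 1 and 3 and the Newlander-Nirenberg theorem give the following characterization.

\medskip\noindent\textbf{Corollary.} \emph{Let $[\omega]/2\pi$ be integral. A compatible $J$ is integrable if and only if some Berezin-Toeplitz quantization has $U(x)=o(\hbar^2)$ at every point.}

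\medskip\noindent\textbf{Remarks.}

i) On a symplectic manifold with no K\"ahler structure, such as Thurston's \cite{Thurston}, no choice of quantization and of $J$ gives minimal indetermination to second order.

ii) The defect $U$ refers to the geodesic coordinates of $g$. By Eq.(\ref{quasi}), it can be removed at one point by passing to $z_l-iQ_l$, but these are no longer normal coordinates. When $G=g^{-1}$, the metric, and hence its normal coordinates, are supplied by the quantization itself. Theorem 2 involves no coordinates.

\section{Conclusions and outlook}

The question raised in \cite{MSSV} can now be answered one order at a time. The leading term of the commutator gives the symplectic structure. At order $\hbar$, positivity gives a metric, and least unsharpness gives an almost complex structure \cite{IKP}. At order $\hbar^2$, minimal indetermination requires this structure to be integrable, and Eq.(\ref{T1a}) gives the exact cost of a failure of integrability.

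The total error of the phase-space measurement behaves differently. The Nijenhuis tensor increases both the indetermination and the noise, and it decreases the commutator term. At the optimum these effects combine with the scalar curvature into the Hermitian scalar curvature, whose integral is topological. The least possible error is thus the same for all compatible $J$ through order $\hbar^2$. In this precise sense the indifference of the Classical limit to the complex structure, argued for in \cite{MSSV}, holds for the average, although it fails point by point.

Our results concern closed phase spaces and quantizations which preserve positivity. Non-compact phase spaces would need uniform assumptions on the geometry and a local version of Lemma 2. We also leave open whether the term of order $\hbar^3$ in the least error selects a preferred $J$.

\end{document}
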